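# Positivity of the Exact Semi-Classical Entropy of a Black Hole and Electromagnetic Radiation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The entropy $\Delta S$ that equilibrium radiation adds to a Schwarzschild black hole has been found to be positive when the renormalized stress-energy tensor is replaced by an analytic approximation. We remove the approximation for the Maxwell field. For the exact Hartle-Hawking tensor, $\Delta S$ is the sum of an elementary function, fixed by the conformal anomaly, and a convergent series over partial waves. We prove that this function and every term of the series are positive and strictly increasing at all radii outside the horizon. The proof rests on an exact formula, free of subtractions, that gives the renormalized null energy of each partial wave as an integral of squared mode functions with a positive weight. The same formula yields a pointwise lower bound on the radial null energy in four dimensions.

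## I Introduction

A black hole in equilibrium with its own radiation is slightly deformed by that radiation. To first order in $\hbar$ the deformation is governed by

$$G^\mu_\nu=8\pi\langle T^\mu_\nu\rangle_{\rm ren},\tag{1}$$

with the source evaluated in the Hartle-Hawking state of the Schwarzschild background. Hochberg, Kephart and York [1] integrated the first law along solutions of (1). They obtained the amount $\Delta S$ by which the entropy inside radius $r$ exceeds the Bekenstein-Hawking value, and found it positive and increasing in $r$. For the Maxwell field they used the polynomial part of the tensor of Jensen and Ottewill [2] and discarded a mode sum known only numerically.

Zaslavskii [3] then expressed $\Delta S$ through $T^r_r-T^t_t$ and the trace, and gave conditions on the tensor for positivity. Other fields were treated with approximate tensors [4,5], and Matyjasek [6] used improved approximations fitted to numerical data. The stress-energy tensor can now be computed numerically with great efficiency [7], but we know of no proof of the sign of $\Delta S$ for an exact tensor.

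Regularity, conservation and the trace anomaly do not decide that sign: the family of tensors in [5] has all three properties and allows either sign. The standard approximations can also fail badly near the horizon, as they do for spin 1/2 [8]. Nor can one invoke the null energy condition, which the vector tensor used in [1] already violates.

In this paper we settle the question for the Maxwell field. With $w=2M/r$, we prove that for the exact tensor and every $r>2M$,

$$\Big(\frac{\partial\Delta S}{\partial r}\Big)_M>\frac{w(1-w)(13+13w-23w^2)}{90M}>0,\tag{2}$$

$$\Delta S>S_0(w)\equiv\frac{13}{45}\ln\frac1w-\frac25(1-w^2)+\frac{23}{135}(1-w^3)>0.\tag{3}$$

We also give $\Delta S-S_0$ exactly, as a series of positive increasing terms. The main step is formula (14), which shows that each partial wave has positive renormalized null energy.

We keep the definition of $\Delta S$ given in [1], including its normalization and its neglect of wall effects. "Exact" refers to the source in (1); the back-reaction is still treated to first order. Our argument does not settle the scalar and spin 1/2 cases, for a reason given in Section V.

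## II Stress-Energy Tensor

Since $\Delta S$ depends only on $w$, we set $\hbar=2M=1$. We drop the brackets on $T_{\mu\nu}$ and write a prime for $\partial/\partial w$. With $x=r+\ln|r-1|$ and $v=t+x$, the Schwarzschild metric is $r^2d\tilde s^2$, where

$$d\tilde s^2=-F\,dv^2-2\,dv\,dw+d\theta^2+\sin^2\theta\,d\phi^2,\qquad F=w^2(1-w).\tag{4}$$

This is the product of a two-dimensional spacetime $\Sigma$ and the unit sphere. Let $k=\partial_r=-w^2\partial_w$ at fixed $v$, a null vector. In Schwarzschild components, a static tensor without flux obeys

$$T^r_r-T^t_t=(1-w)\,T_{kk}.\tag{5}$$

Up to a multiple of $\Box R$, the trace anomaly is $(cC^2-aE)/16\pi^2$, where $C^2$ is the square of the Weyl tensor and $E$ is the Euler density. For the Maxwell field $c=1/10$ and $a=31/180$ [9]. Here $C^2=E=12w^6$, so

$$T\equiv T^\mu_\mu=-\frac{13\,w^6}{240\pi^2}.\tag{6}$$

We shall repeatedly use the following fact. *On the metric (4), every local polynomial curvature tensor $Y_{\mu\nu}$ with at most four derivatives has $Y_{ww}=0$.* Terms algebraic in the curvature are invariant under boosts of the $(v,w)$ plane, which rescale $\partial_w$, so their $ww$ components vanish. The only other candidate is $\nabla_w\nabla_wR_\Sigma$. It vanishes because $R_\Sigma=6w-2$ and $\nabla_a\nabla_bw=\frac12F'\tilde g_{ab}$. Likewise $Y_{kk}=0$ on Schwarzschild, which is Ricci flat and has a boost-invariant Weyl tensor. Thus no renormalization ambiguity affects these components.

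For $\tilde g=\Omega^2g$ with $g$ Ricci flat, the renormalized tensors of a conformally invariant field in corresponding states are related by [10]

$$\Omega^2\tilde T_{\mu\nu}-T_{\mu\nu}=-\frac{c}{2\pi^2}\,C_{\alpha\mu\beta\nu}\nabla^\alpha\nabla^\beta\ln\Omega+\Omega^2\tilde Y_{\mu\nu}-Y_{\mu\nu},\tag{7}$$

where $Y$ is a tensor of the kind just described. In our case $\Omega=w$, and

$$C_{\alpha\mu\beta\nu}k^\mu k^\nu=-w^3k_\alpha k_\beta,\qquad k^\alpha k^\beta\nabla_\alpha\nabla_\beta\ln w=w^2 .$$

Therefore

$$T_{kk}=w^6\,\tilde T_{ww}-\frac{w^5}{20\pi^2}.\tag{8}$$

Next we decompose $\tilde T_{ww}$ into partial waves. Renormalization does not in general commute with such a decomposition [11], so we must check that it does here.

The Hartle-Hawking state is defined by the Green function on the smooth Euclidean section of (4), with time period $4\pi$. We use Feynman gauge and a proper-time cutoff $\delta$. Let $a,b$ refer to $\Sigma$ and $I$ to the sphere. The trace-free part of $\tilde T_{ab}$ on $\Sigma$ comes only from the field strengths $\nabla_a\mathcal A_I-\nabla_I\mathcal A_a$, so a Coulomb field does not contribute.

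On a product, $\mathcal A_a$ and $\mathcal A_I$ are uncorrelated and their heat kernels factorize. The one-form heat kernel of $\Sigma$ commutes with the Hodge star. At coincident points it is therefore proportional to $\tilde g_{ab}$, and $\mathcal A_a$ drops out. What remains is

$$\int_\delta^\infty ds\;D_{ab}(s)\sum_{l\ge1}\frac{2(2l+1)}{4\pi}\,e^{-Ls},\qquad L=l(l+1).\tag{9}$$

The sum is the local trace of the one-form heat kernel of the sphere. The tensor $D_{ab}$ is the trace-free coincidence limit of the scalar heat kernel of $\Sigma$, differentiated once at each point.

In the small-$s$ expansion of $D_{ab}$, the coefficients of $s^{-2}$, $s^{-1}$ and $s^0$ are local tensors with zero, two and four derivatives. They vanish by the fact above, so $D_{ab}=O(s)$. The sum in (9) is $O(1/s)$ at small $s$. At large $s$ it decays exponentially while $D_{ab}$ stays bounded. Hence (9) converges absolutely at $\delta=0$ and may be integrated term by term:

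$$T_{kk}=\frac{w^6}{2\pi}\sum_{l\ge1}(2l+1)\,t_l(w)-\frac{w^5}{20\pi^2}.\tag{10}$$

Here $t_l=\langle(\partial_w\psi)^2\rangle_{\rm ren}$ for a minimally coupled scalar field $\psi$ of squared mass $L$ on $\Sigma$, in its Hartle-Hawking state. In two dimensions, proper-time and Hadamard renormalization differ only by multiples of the metric, so we may compute $t_l$ by point splitting.

The symmetrized two-point function of $\psi$ is $-(4\pi)^{-1}\mathcal V\ln|\sigma|+\mathcal W$, where $\sigma$ is the world function and $\mathcal V,\mathcal W$ are smooth. For points $(v,w)$ and $(v_1,w_1)$, $t_l$ is the coincidence limit of $\partial_w\partial_{w_1}\mathcal W$. Since $\mathcal V$ is the Riemann function, it equals 1 at null separation. Thus

$$\mathcal V=1+O(v-v_1),\qquad \sigma=-(v-v_1)\,[\,w-w_1+O(v-v_1)\,].$$

As $v_1\to v$, the twice-differentiated singular part therefore tends, as a distribution, to $-(4\pi)^{-1}\partial_w\partial_{w_1}\ln|w-w_1|$. This is the kernel familiar from Killing horizons [12].

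Let $Hg(w)=\pi^{-1}\,{\rm P}\!\int g(w_1)(w-w_1)^{-1}dw_1$ be the Hilbert transform on the real line. Define $(h,g)=\int\bar h\,Hg'\,dw$, so that

$$\|g\|^2\equiv(g,g)=\int\frac{d\xi}{2\pi}\,|\xi|\,|\hat g(\xi)|^2=\frac1{2\pi}\iint\frac{|g(w)-g(w_1)|^2}{(w-w_1)^2}\,dw\,dw_1 .\tag{11}$$

For real smooth $h$ of compact support in $(0,1)$, put $J(h)=\int h\,\partial_w\psi\,dw$ on the line $v=0$. The singular part contributes $\frac14\|h\|^2$ to $\langle J(h)^2\rangle$. Consequently

$$t_l(w_0)=\lim\Big[\langle J(h)^2\rangle-\tfrac14\|h\|^2\Big],\tag{12}$$

where $h\ge0$ has unit integral and its support shrinks to $w_0$.

## III Null Energy of a Partial Wave

Modes with time dependence $e^{\nu t}$ obey

$$-\psi_{xx}+(\nu^2+LF)\,\psi=0,\qquad dx=-dw/F.\tag{13}$$

We take ${\rm Re}\,\nu\ge0$ and $\nu\neq0$. Real frequencies correspond to $\nu=-i\omega$.

On $0<w<1$, let $e^{\nu x}P$ and $e^{-\nu x}Q$ be the solutions with $P\to1$ at the horizon and $Q\to1$ at infinity. Write their Wronskian as $2\nu\alpha(\nu)$, with the sign for which $\alpha=1$ when there is no potential. At real frequency $|\alpha|^{-2}$ is the transmission probability.

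We also need (13) on $w<0$. This region is the Schwarzschild geometry of negative mass, which is the conformal continuation of the exterior through null infinity [13]. It serves only as a computational device. There $y=-x$ runs from $0$ at $w=-\infty$ to $\infty$ at $w=0$. The potential is positive and behaves as $L(2y)^{-3/2}$ at small $y$. Let $\zeta$ be the solution with $\zeta=0$ and $\zeta_y=1$ at $y=0$. Let $\gamma(\nu)$ be the Jost function, the value at $y=0$ of the solution asymptotic to $e^{-\nu y}$.

We shall prove that *for every $l\ge1$ and $0<w<1$,*

$$t_l(w)=\int_0^\infty d\omega\left[\frac{1}{2\pi\omega\,(e^{4\pi\omega}-1)}+\frac{1}{2\pi^2L^2|\gamma|^2}\right]\frac{|P'(w)|^2}{|\alpha|^2}>0,\tag{14}$$

*with all functions evaluated at $\nu=-i\omega$.* The method is to write the subtraction term in (12) as a frequency integral of the same amplitudes that occur in $\langle J^2\rangle$.

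### Scattering estimates

The potential decays exponentially in $x$ at the horizon, and $yLF$ is integrable at $y=0$. At both infinite ends the potential is $Lx^{-2}+O(|x|^{-3}\ln|x|)$. The standard Volterra estimates of potential scattering [14] therefore apply. The functions above are analytic for ${\rm Re}\,\nu>0$ and continuous up to the imaginary axis away from $\nu=0$. They have the following properties.

(a) As $|\nu|\to\infty$, each of $P$, $Q$, $\alpha$ is $1+O(1/|\nu|)$, uniformly in $x$, and $\gamma\to1$. For $|\nu|\ge1$, $|e^{-\nu y}\zeta|\le C/|\nu|$.

(b) For $|\nu|\le1$ and any fixed $x_0$, we have $|P|\le C$ on $x\le x_0$, $|Q|\le C|\nu|^{-l}$ on $x\ge x_0$, and $|e^{-\nu y}\zeta|\le C|\nu|^{-l-1}$. As $\nu\to0$, $\nu^{l+1}\alpha$ and $\nu^l\gamma$ tend to nonzero multiples of the Wronskians of the corresponding regular and decaying static solutions.

Neither $\alpha$ nor $\gamma$ vanishes. A zero with ${\rm Re}\,\nu>0$ would give a positive operator the eigenvalue $-\nu^2$, and a zero at real frequency would violate flux conservation. The limits in (b) are also nonzero, because a regular static solution is convex and increasing and so cannot decay. It follows that

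$$Z\equiv2\nu\,e^{-\nu y}\zeta/\gamma$$

is bounded uniformly in $\nu$ and $y$. For ${\rm Re}\,\nu>0$, $Z\to1$ as $y\to\infty$.

### The two-point function

Define

$$A=-\frac1{\nu\alpha}\int e^{-2\nu x}Q\,h'\,dw,\qquad B=-\frac1{\nu\alpha}\int P\,h'\,dw.\tag{15}$$

On $v=0$, the normalized modes coming from the horizon and from infinity are $(4\pi\omega)^{-1/2}e^{-2\nu x}Q/\alpha$ and $(4\pi\omega)^{-1/2}P/\alpha$. In the Hartle-Hawking state both families are thermally populated at temperature $1/4\pi$ [15]. Hence

$$\langle J(h)^2\rangle=\frac1{4\pi}\int_0^\infty d\omega\;\omega\coth(2\pi\omega)\,\big(|A|^2+|B|^2\big).\tag{16}$$

### An auxiliary function on the whole line

On $0<w<1$ set

$$u=-\frac1{\nu\alpha}\left[Q\int_w^1P\,h'\,dw_1+e^{2\nu x}P\int_0^we^{-2\nu x_1}Q\,h'\,dw_1\right].\tag{17}$$

Then $u=BQ$ near $w=0$ and $u=Ae^{2\nu x}P$ near $w=1$. Extend it by $u=BZ$ for $w<0$ and by $u=0$ for $w>1$.

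By (b), $u$ is bounded as $\nu\to0$. At large $|\nu|$,

$$u=h/\nu+O(|\nu|^{-2})\tag{18}$$

uniformly on the line. To see this, apply (a) to (17). The first term in the bracket is $-h+O(1/|\nu|)$, and the second is $O(1/|\nu|)$ after one integration by parts. On $w<0$ we use $B=O(|\nu|^{-2})$, which holds because $\int h'\,dw=0$. At real frequency $A=O(\omega^{-2})$ as well, so (16) converges.

Now let $\eta={\rm Re}\,\nu>0$. Both $u$ and $Fu'$ are continuous at $w=0$ and $w=1$. Thus (13) and (17) give, on the whole line,

$$(Fu')'+2\nu u'-Lu=2h'.\tag{19}$$

The derivative $u'$ is bounded near $w=0$ and is $O((1-w)^{2\eta-1})$ near $w=1$. As $w\to-\infty$, we have $u=O(w^{-2})$ and $Fu'=u_y\to2\nu B/\gamma$. Integrating (19) gives

$$\int u\,dw=-\frac{2\nu B}{L\gamma}.\tag{20}$$

### An energy identity

Let $g$ have compact support, with $g'\in L^p$ for some $p>1$ and with $Fg'$ absolutely continuous. Integration by parts and the antisymmetry of $H$ give

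$${\rm Re}\int(Fg')'\,H\bar g\,dw=-\frac1{2\pi}\iint\frac{F(w)-F(w_1)}{w-w_1}\,g'(w)\,\bar g'(w_1)\,dw\,dw_1 .$$

Because $F$ is cubic, the kernel is the polynomial $w+w_1-w^2-ww_1-w_1^2$. Since $\int g'\,dw=0$, only the term $-ww_1$ contributes. Therefore

$${\rm Re}\int(Fg')'\,H\bar g\,dw=\frac1{2\pi}\Big|\int g\,dw\Big|^2 .\tag{21}$$

This identity is the source of the positivity in (14).

It also holds for $g=u$. Apply it to $g=\chi(w/\Lambda)u$, where $\chi$ is a smooth cutoff, and let $\Lambda\to\infty$. By (19), $(Fu')'$ is integrable, and $Hg$ converges boundedly to $Hu$. The terms containing derivatives of $\chi$ are $O(1/\Lambda)$ on an interval of length $O(\Lambda)$ where $Hg=O(1/\Lambda)$, so their contribution vanishes.

Multiply (19) by $H\bar u$, integrate, and take the real part. Using (21), ${\rm Re}\int uH\bar u\,dw=0$, and $\int u'H\bar u\,dw=-\|u\|^2$, we find

$${\rm Re}\,(h,u)=\eta\,\|u\|^2-\frac1{4\pi}\Big|\int u\,dw\Big|^2.\tag{22}$$

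### The limit of real frequency

Fix $\omega>0$, put $\nu=\eta-i\omega$, and let $\eta\to0$. Two parts of $u$ have norms that diverge in this limit.

Near the horizon, $u=Ae^{2\nu}(1-w)^{2\nu}[1+O(1-w)]$. Let $g_1=(1-w)^{2\nu}e^{w-1}$ for $w<1$, and $g_1=0$ otherwise. Its Fourier transform in the variable $1-w$ is $\Gamma(1+2\nu)(1+i\xi)^{-1-2\nu}$. Hence

$$\eta\|g_1\|^2=\eta\,|\Gamma(1+2\nu)|^2\int\frac{d\xi}{2\pi}\,\frac{|\xi|\,e^{-4\omega\arctan\xi}}{(1+\xi^2)^{1+2\eta}}\;\longrightarrow\;\frac\omega2\coth2\pi\omega,\tag{23}$$

where we used $|\Gamma(1-2i\omega)|^2=2\pi\omega/\sinh2\pi\omega$.

The second part lies at $r\to-\infty$, an irregular singular point of rank one. There $Z=Z_1-{\cal S}\,e^{2\nu x}Z_2$, with $Z_j=1+O(1/r)$ and $\partial_rZ_j=O(1/r^2)$ uniformly for $\nu$ near $-i\omega$ [16]. The coefficient ${\cal S}(\nu)$ is continuous, and $|{\cal S}(-i\omega)|=1$ because $\zeta$ is real at real frequency.

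Let $g_2$ be $e^{2\nu x}$ times a smooth function equal to 1 for $r<-2$ and to 0 for $r>-1$. The last form of (11) is invariant under $w\to r=1/w$, so we may compute $\|g_2\|$ in the variable $r$. Write $g_2=e^{-2i\omega r}b(r)$. Then $\eta\int|b|^2dr\to1/4$, while $\int|b_r|^2dr$ stays bounded. The Fourier form of (11) and the Schwarz inequality give

$$\eta\|g_2\|^2=2\omega\eta\int|b|^2dr+O(\eta^{1/2})\;\longrightarrow\;\frac\omega2.\tag{24}$$

The remainder $u-Ae^{2\nu}g_1+B{\cal S}g_2$ has bounded norm. To check this, split it with a smooth cutoff around $w=0$. The outer piece and its derivative are bounded in $L^2(dw)$. The inner piece, less the constant $B$, is $O(1/r)$ together with its $r$-derivative, so both are bounded in $L^2(dr)$. These bounds control (11), which is insensitive to constants.

Cutting $g_1$ off away from $w=1$ also changes it only by a function of bounded norm. The cut-off $g_1$ and $g_2$ are bounded and have separated supports, so their inner product is bounded. All cross terms therefore disappear from $\eta\|u\|^2$ in the limit. Equations (20) and (22)–(24) now give, at real frequency,

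$${\rm Re}\,(h,u)=\frac\omega2\coth(2\pi\omega)\,|A|^2+\frac\omega2|B|^2-\frac{\omega^2|B|^2}{\pi L^2|\gamma|^2}.\tag{25}$$

### The sum rule

We have $(h,u)=\int(Hh')\,u\,dw$, and $Hh'$ is integrable. Thus $(h,u)$ is analytic for ${\rm Re}\,\nu>0$, continuous up to the imaginary axis away from zero, and bounded near zero. By (18) it equals $\|h\|^2/\nu+O(|\nu|^{-2})$ at infinity. Its values at $\pm i\omega$ are complex conjugates. Cauchy's theorem on a large half-disc therefore gives

$$\int_0^\infty{\rm Re}\,(h,u)\,d\omega=\frac\pi2\,\|h\|^2 .\tag{26}$$

Insert (25) in (26), divide by $2\pi$, and subtract the result from (16). The terms in $|A|^2$ cancel exactly. Since $\omega^2|B|^2=|\alpha|^{-2}\,|\int P'h\,dw|^2$, we are left with

$$\langle J(h)^2\rangle-\tfrac14\|h\|^2=\int_0^\infty\frac{d\omega}{|\alpha|^2}\left[\frac{1}{2\pi\omega(e^{4\pi\omega}-1)}+\frac1{2\pi^2L^2|\gamma|^2}\right]\Big|\int P'h\,dw\Big|^2.\tag{27}$$

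It remains to shrink the support of $h$. From (13),

$$-FP'=P_x=L\int_{-\infty}^xe^{-2\nu(x-x_1)}F\,P\,dx_1 .\tag{28}$$

Estimate (a) and an integration by parts show that $P'=O(1/\omega)$ at high frequency, locally uniformly in $w$. At low frequency $P'$ is bounded and $|\alpha|^{-2}=O(\omega^{2l+2})$. Dominated convergence in (27), together with (12), gives the equality in (14). The inequality is strict because $P_x>0$ at $\nu=0$, so that $P'(w)\ne0$ for small $\omega$. This completes the proof.

By (5), (10) and (14), the exact four-dimensional tensor obeys

$$T^r_r-T^t_t>-\frac{\hbar M}{10\pi^2r^5}\Big(1-\frac{2M}r\Big)\tag{29}$$

at every $r>2M$, where we have restored the units.

## IV Back-reaction and Temperature

We now recall the solution of (1) used in [1,17]. Let $\epsilon=\hbar/M^2$. The mass function is $m=M(1+\epsilon\mu)$, where $M$ is the renormalized mass. The local inverse temperature is

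$$\beta=\frac{8\pi M}{\hbar}\,[1+\epsilon(\rho-\lambda)]\,(1-2m/r)^{1/2}.$$

The constant $\lambda$, written $nK^{-1}$ in [1], is the horizon term in the corrected surface gravity. The coefficients $\mu$ and $\rho$ depend only on $w$. In our units,

$$\mu=-2\pi\int_1^r r^2\,T^t_t\,dr,\qquad\rho=\pi\int_1^r\frac{r^2\,(T^r_r-T^t_t)}{r-1}\,dr,\qquad\lambda=-\mu_r\big|_{r=1}.\tag{30}$$

After the angular stress is eliminated in favor of the trace, conservation of $T^\mu_\nu$ reads

$$\frac{d}{dr}\big(r^3T^r_r\big)+\frac{r^2\,(T^r_r-T^t_t)}{2(r-1)}+r^2T^t_t=r^2T .$$

It implies

$$\mu-\rho+r\mu_r+\lambda=2\pi\Big[r^3(T^r_r-T^t_t)-\int_1^rr^2\,T\,dr\Big],\tag{31}$$

since the two sides vanish at $r=1$ and have the same derivative.

## V Thermodynamical Entropy

In [1] the relation $dS=\beta\,dE$ is integrated at fixed $r$, with $E$ the quasi-local energy. The result is $S=4\pi M^2/\hbar+\Delta S(w)$, where $\Delta S(1)=0$ and, by Eq. (38) of [1],

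$$r\,\frac{\partial\Delta S}{\partial r}=8\pi\,(\mu-\rho+r\mu_r+\lambda).$$

With (31) this becomes the differential form of Zaslavskii's formula [3],

$$\frac{\partial\Delta S}{\partial r}=16\pi^2\Big[r^2(T^r_r-T^t_t)-\frac1r\int_1^rr^2\,T\,dr\Big].\tag{32}$$

We substitute (5), (6) and (10). The local term in (10) contributes $-\frac45w^3(1-w)$, and the trace contributes $\frac{13}{45}w(1-w^3)$. Thus

$$\frac{\partial\Delta S}{\partial r}=\frac{w(1-w)}{45}\,(13+13w-23w^2)+8\pi w^4(1-w)\sum_{l\ge1}(2l+1)\,t_l(w).\tag{33}$$

The quadratic is concave and takes the values 13 and 3 at $w=0$ and $w=1$, so it is at least 3 on that interval. Every $t_l$ is positive by (14). This proves (2). It also gives $\partial^2\Delta S/\partial r^2\ge1/(60M^2)$ at the horizon.

Integrating (33) outward from the horizon, we obtain the exact entropy:

$$\Delta S=S_0(w)+8\pi\sum_{l\ge1}(2l+1)\int_w^1F(w_1)\,t_l(w_1)\,dw_1 ,\tag{34}$$

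with $S_0$ given by (3) and $t_l$ by (14). The function $S_0$ and each term of the series vanish at the horizon and increase strictly with $r$. This proves (3). *For the exact Maxwell tensor, every spherical layer outside the horizon adds positive entropy, and the horizon is the unique minimum of $\Delta S$.*

The anomaly terms cooperate only narrowly. For general coefficients $a$ and $c$, the first term of (33) is

$$4w(1-w)\big[(a-c)(1+w+w^2)-2cw^2\big].$$

For $c>0$ this is positive throughout the exterior exactly when $a/c\ge5/3$, and the Maxwell field has $a/c=31/18$. The conformal scalar and spin 1/2 fields have $a/c=1/3$ and $11/18$. For them the sign of the partial-wave terms would not suffice. Quantitative lower bounds would be needed, and we have not obtained these.

## Appendix

We compare (14) with two limits in which $t_l$ can be found independently. These comparisons are formal and are not used in the proof.

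First let $L\to0$. Then $\alpha$, $\gamma$ and $P$ tend to 1, and only the second weight in (14) survives. Equation (28) and Parseval's theorem give

$$F^2t=\frac1{4\pi}\int_w^1F\,dw_1=\frac{1-4w^3+3w^4}{48\pi}.\tag{A1}$$

This equals $(1+2FF''-F'^2)/48\pi$, the Hartle-Hawking value that the two-dimensional trace anomaly fixes for a massless field.

Next let $L\to\infty$. The integral (14) is dominated by $\omega\sim L^2$, where $|\alpha|\approx1$ and $|P'|\approx L/2\omega$. Let $\chi_0$ be the decaying static solution on $w<0$, normalized to 1 at $y=0$. Green's identity gives $\int\chi_0\zeta\,dy=\omega^{-2}$, and the spectral measure of the functions $\zeta$ is $2\omega^2d\omega/\pi|\gamma|^2$. For large $L$, $\chi_0\approx\frac12z^2K_2(z)$ with $z=2\sqrt{L|r|}$. Hence

$$t_l\approx\frac1{8\pi^2}\int_0^\infty\frac{d\omega}{\omega^2|\gamma|^2}=\frac1{16\pi}\int_0^\infty\chi_0^2\,dy\approx\frac{3}{56\pi L^2}.\tag{A2}$$

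For comparison, the DeWitt-Schwinger expansion gives the two-dimensional trace as $\Theta\approx{\rm const}-a_3/2\pi L^2$. With $K=3w-1$ the Gaussian curvature of $\Sigma$, the heat kernel coefficient is

$$a_3=\frac{4K^3}{315}+\frac{K\Box K}{30}+\frac{2(\nabla K)^2}{105}+\frac{\Box^2K}{140}=\frac{3F}{14}-\frac4{315}.\tag{A3}$$

The conservation law $(F^2t_l)'=-F\Theta'$, with regularity at the horizon, then gives $t_l\approx3/56\pi L^2$, in agreement with (A2).
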